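\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Inequivalent Points via Calabi--Yau Hypersurfaces]
{Rationally Inequivalent Points via Calabi--Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Lewis and Sheng that distinct
points of a very general hypersurface of degree $2n+2$ in $\PP^{n+1}$ are never
$\Gamma$-equivalent over $\BQ$. The proof extends to complete intersections.
\end{abstract}

\maketitle
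\tableofcontents

\section{Introduction}

All varieties are defined over $\BC$. Our starting point is a theorem of Claire
Voisin \cite{V1,V2}.

\begin{thm}[C. Voisin]
If $X\subset\PP^{n+1}$ is a very general hypersurface of degree at least $2n+3$,
then distinct points of $X$ have distinct classes in $\CH_0(X)\otimes\BQ$.
\end{thm}

Xi Chen, James Lewis and Mao Sheng settled the next degree, confirming a
conjecture of Voisin. They did so for Ro\u{\i}tman's $\Gamma$-equivalence
\cite{R}, which is defined as follows. Choose once and for all a smooth
projective curve $\Gamma$ with marked points $0\ne\infty$. Two $0$-cycles
$\zeta,\zeta'$ on a projective variety $X$ are \emph{$\Gamma$-equivalent over
$\BQ$}, written $\zeta\sim\zeta'$, if
\[
N(\zeta-\zeta')=\Xi_0-\Xi_\infty
\]
for some integer $N\ge1$ and some $1$-cycle $\Xi$ on $X\times\Gamma$ whose
support is flat over $\Gamma$. For $\Gamma=\PP^1$ this is equality in
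$\CH_0(X)\otimes\BQ$.

Our aim is a short proof of their theorem \cite[Theorem 1.5]{CLS}.

\begin{thm}[Chen--Lewis--Sheng]\label{MAIN}
Let $n\ge1$ and let $X\subset\PP^{n+1}$ be a very general hypersurface of degree
$2n+2$. Then $p\not\sim q$ for all points $p\ne q$ of $X$.
\end{thm}

The degree cannot be lowered, because of lines that meet $X$ in a single point
\cite[Appendix A]{CLS}.

The original proof studies holomorphic forms on the universal hypersurface. It
needs the global generation of a twisted tangent bundle, a long case analysis in
a versal deformation of the Fermat hypersurface, and the construction of two
rigid multi-tangent lines. The proof below needs none of these. Apart from
standard facts such as Bertini's theorem, it uses only Mumford's induced
differential forms, applied to the volume form of one Calabi--Yau hypersurface,
and linear algebra in one tangent space.

With small changes, the argument also gives the following.

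\begin{thm}\label{CI}
Let $n\ge1$ and let $X\subset\PP^{n+k}$ be a very general complete intersection
of type $(d_1,\dots,d_k)$ with $\sum(d_i-1)\ge2n+1$. Then $p\not\sim q$ for all
points $p\ne q$ of $X$.
\end{thm}

When the inequality is strict, this is \cite[Theorem 1.2]{CLS}. The case of
equality is part of \cite[Conjecture 1.4]{CLS}; for $k\ge2$ we know of no
earlier general proof.

The closest work is that of Eric Riedl and David Yang \cite{RY}, from whom we
take the idea of viewing $X$ as a linear section of a Calabi--Yau variety and
applying the Mumford--Ro\u{\i}tman theorem there. For rational equivalence, their
dimension count proves the conjecture just mentioned except when
$\sum(d_i-1)=2n+1$, where it leaves countably many possible exceptional points.
Izzet Coskun and Riedl \cite{CR} classified the families of linear spaces for
which that count is sharp. For $n\ge2$ it follows from their results that an
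exceptional point of a hypersurface lies on a line meeting it in at most two
points. The technique of \cite{RY} is also combined with Mumford's forms in
\cite{HKM}.

Two other ingredients have earlier sources. Using $\GL$-invariance and products
of linear forms with a general polynomial to find the ideal of a line inside a
tangent space goes back to Voisin \cite{V2} and Herbert Clemens \cite{C}; see
\cite{BP} for complete intersections. The reduction to a line meeting $X$ only
at $p$ and $q$, and the dimension count that completes this reduction
(Proposition \ref{LINE}), come from \cite[\S4]{CLS}.

What we add is that comparing two kernels on the Calabi--Yau variety yields the
ideal of the line $\overline{pq}$ at once (Proposition \ref{KEY}), and that the
same volume form then rules this line out. No result of the papers just discussed
is used in the proofs.

\section{Induced differential forms}

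Let $Y$ be a projective variety. The fibers of an effective $1$-cycle on
$Y\times\Gamma$ with support flat over $\Gamma$ are the values of a morphism
$\Gamma\to\Sym^mY$, and conversely. Splitting $\Xi$ into its positive and
negative parts and adding constant cycles, we see that $\zeta\sim0$ if and only
if
\begin{equation}\label{EQUIV}
N\zeta=g(0)-g(\infty)-h(0)+h(\infty)
\end{equation}
for some $N,m\ge1$ and morphisms $g,h:\Gamma\to\Sym^mY$. Such cycles $\zeta$ form
a group and are preserved by push-forward. The data $(N,m,g,h)$ are parametrized
by countably many quasi-projective varieties, and \eqref{EQUIV} is a closed
condition.

Now let $Y$ be smooth and let $\omega$ be a holomorphic form of positive degree
on $Y$. Mumford \cite{M} attaches to each morphism $g:B\to\Sym^mY$ from a smooth
variety $B$ a holomorphic form $\omega_g$ on $B$, the trace of $\omega$. It equals
$g^*\omega$ when $m=1$, it is additive under addition of cycles, and it commutes
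with pullback by every morphism $B'\to B$ of smooth varieties. The next lemma is
due to Mumford and Ro\u{\i}tman \cite{M,R}; we recall the proof.

\begin{lem}\label{MUMFORD}
Let $f_1,\dots,f_s:M\to Y$ be morphisms from a smooth variety and let
$c_1,\dots,c_s$ be integers. If the cycles $\zeta_t=\sum c_if_i(t)$, $t\in M$, are
all $\Gamma$-equivalent over $\BQ$ to one another, then $\sum c_if_i^*\omega=0$.
\end{lem}

\begin{proof}
Constant maps pull $\omega$ back to zero, so after adding some we may assume that
$\zeta_t\sim0$ for all $t$. The solutions $(t,N,m,g,h)$ of \eqref{EQUIV} with
$\zeta=\zeta_t$ form countably many varieties, and one of them dominates $M$. We
may replace $M$ by the smooth locus of that variety, since pullback of forms by a
dominant morphism is injective. Then \eqref{EQUIV} holds for all $t$ with a fixed
$N$ and with morphisms $g,h:M\times\Gamma\to\Sym^mY$. Hence
\[
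N\sum c_if_i^*\omega=\theta|_{M\times\{0\}}-\theta|_{M\times\{\infty\}},
\qquad\text{where }\theta=\omega_g-\omega_h .
\]
The value of $\theta|_{M\times\{\gamma\}}$ on fixed tangent vectors of $M$ is a
holomorphic function of $\gamma\in\Gamma$, hence a constant. So the right hand
side is zero.
\end{proof}

\section{Hypersurfaces of degree $2n+2$}\label{SECHYP}

This section proves Theorem \ref{MAIN}. The plan is as follows. Suppose that
$p\sim q$ on $X$, and realize $X$ as a linear section of a Calabi--Yau
hypersurface $Y$ of dimension $2n$. As the section moves, $p$ and $q$ trace out two
maps $\alpha,\beta$ to $Y$, and the volume form $\omega$ of $Y$ satisfies
$\alpha^*\omega=\beta^*\omega\ne0$. This forces the line $\overline{pq}$ to cut
out a cycle $ap+bq$ on $X$. But then $a\alpha^*\omega+b\beta^*\omega=0$, which is
absurd.

Put $d=2n+2$, $V=\BC^{n+2}$ and $P=\PP(V)=\PP^{n+1}$. Let $S_e$ be the space of
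homogeneous polynomials of degree $e$ on $V$, and let $X_F\subset P$ be the
hypersurface defined by $F\in S_d$. Throughout the section we assume that
Theorem \ref{MAIN} is false.

\subsection{An invariant family of pairs}

\begin{lem}\label{FAMILY}
There is an irreducible, locally closed, $\GL(V)$-invariant subvariety
$W\subset S_d\times P\times P$, smooth over $S_d$, such that for every
$(F,p,q)\in W$ the hypersurface $X_F$ is smooth and $p\ne q$ are points of $X_F$
with $p\sim q$.
\end{lem}

\begin{proof}
Let $E$ be the set of all triples with these last properties. It is
$\GL(V)$-invariant. It is also a countable union of constructible sets: apply
\eqref{EQUIV} to morphisms $g,h:\Gamma\to\Sym^mP$, with the closed condition that
their values be supported on $X_F$. As the theorem fails, some irreducible
constructible subset $E_0\subset E$ dominates $S_d$. The set
$E_1=\GL(V)\cdot E_0\subset E$ is irreducible, constructible and invariant. Let
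$W$ be the largest open subset of $\overline{E_1}$ that is contained in $E_1$ and
smooth over $S_d$. It is invariant, and it is nonempty by generic smoothness.
\end{proof}

Fix any point $(F,p,q)\in W$. Write $X=X_F$, let $\Lambda$ be the line through $p$
and $q$, and let
\[
T\subset S_d\oplus T_pP\oplus T_qP
\]
be the tangent space of $W$ at this point. Smoothness over $S_d$ and invariance
give the following two properties.
\begin{enumerate}
\item[(T1)] The projection $T\to S_d$ is surjective.
\item[(T2)] For every linear vector field
$\xi=\sum a_{ij}x_i\,\partial/\partial x_j$ on $V$, we have
$(\xi F,-\xi_p,-\xi_q)\in T$.
\end{enumerate}
Here $\xi_p$ and $\xi_q$ are the values of the induced vector field on $P$. Since
$p\ne q$, the pair $(\xi_p,\xi_q)$ takes every value in $T_pP\oplus T_qP$.

\subsection{Linear sections of a Calabi--Yau hypersurface}

Adjoin $n$ variables $z_1,\dots,z_n$, and let
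\[
\Phi(x,z)=F(x)+\sum_{j=1}^nz_jG_j(x)+(\text{terms of degree}\ge2\text{ in }z)
\]
be general among the homogeneous polynomials of degree $d$ with $\Phi(x,0)=F(x)$.
The hypersurface $Y=\{\Phi=0\}\subset\PP^{2n+1}$ is smooth along $X$ because $X$
is smooth, and elsewhere by Bertini. As $d=2n+2$, it carries a nowhere vanishing
holomorphic $2n$-form $\omega$.

For $L=(L_1,\dots,L_n)\in S_1^{\oplus n}$, put $F_L(x)=\Phi(x,L(x))$. The map
$x\mapsto(x,L(x))$ identifies $X_{F_L}$ with a linear section of $Y$. Let $M$ be
the connected component of $o=(0,p,q)$ in
\[
\{(L,p',q'):(F_L,p',q')\in W\}.
\]
By base change, $M$ is smooth over $S_1^{\oplus n}$. Define $\alpha,\beta:M\to Y$
by
\[
\alpha(L,p',q')=(p',L(p')),\qquad\beta(L,p',q')=(q',L(q')).
\]
Since $p'\sim q'$ on $X_{F_L}$, we have $\alpha(t)\sim\beta(t)$ on $Y$ for all
$t\in M$. Lemma \ref{MUMFORD} gives
\begin{equation}\label{EQUAL}
\alpha^*\omega=\beta^*\omega .
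\end{equation}

Represent $p$ and $q$ by vectors of $V$. This identifies $T_p\PP^{2n+1}$ with
$T_pP\oplus\BC^n$, and likewise at $q$. The derivative of $L\mapsto F_L$ at $0$ is
$L\mapsto\sum L_jG_j$. Therefore
\begin{equation}\label{TANGENT}
T_oM=\Big\{(L,u,v):\Big(\sum L_jG_j,\,u,\,v\Big)\in T\Big\},
\end{equation}
and the differentials of $\alpha$ and $\beta$ at $o$ are
\begin{equation}\label{DIFF}
\alpha_*(L,u,v)=(u,L(p)),\qquad\beta_*(L,u,v)=(v,L(q)).
\end{equation}

\begin{lem}\label{ONTO}
The map $\alpha_*:T_oM\to T_pY$ is surjective. Hence $\alpha^*\omega\ne0$ at $o$.
\end{lem}

\begin{proof}
By (T1), the spaces \eqref{TANGENT} form a vector bundle over the space of all
$(G_1,\dots,G_n)$. So it is enough to find one choice of the $G_j$ for which
$\alpha_*$ has rank at least $2n$.

Let $T'=\{(H,u,v)\in T:H(p)=0\}$. The image of $T'$ in $T_pP$ lies in $T_pX$, and
by (T2) it is all of $T_pX$. Every $H\in S_d$ vanishing at $p$ is a sum of
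products $lG$ with $l\in S_1$, $l(p)=0$ and $G\in S_{d-1}$. By (T1), $T'$ is
therefore spanned by its elements of the form $(lG,u,v)$, where $l(p)=0$ and we
allow $l=0$. Choose $n$ such elements $(l_jG_j,u_j,v_j)$ so that $u_1,\dots,u_n$
is a basis of $T_pX$.

Use these $G_j$. Taking $L=(0,\dots,l_j,\dots,0)$ in \eqref{DIFF} shows that the
image of $\alpha_*$ contains each $(u_j,0)$. The image also maps onto $\BC^n$,
because $L$ is arbitrary by (T1). So its dimension is at least $2n$.
\end{proof}

\subsection{The ideal of the line}

\begin{prop}\label{KEY}
If $(H,u,v)\in T$ and $H|_\Lambda=0$, then $u=v=0$.
\end{prop}

\begin{proof}
By \eqref{EQUAL} and Lemma \ref{ONTO}, $\alpha^*\omega$ and $\beta^*\omega$ have
the same nonzero value at $o$. Since $\omega$ is a volume form, $\alpha_*$ and
$\beta_*$ are both surjective, and the kernel of each consists of the vectors
whose contraction with this common value is zero. Thus
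\[
K:=\ker\alpha_*=\ker\beta_*
\]
has codimension $2n$ in $T_oM$. By \eqref{DIFF}, $K$ is contained in
\[
K'=\{(L,u,v)\in T_oM:L(p)=L(q)=0\}.
\]
By (T1), $K'$ also has codimension $2n$. Hence $K=K'$, that is, $u=v=0$ on $K'$.
Taking $L=(l,0,\dots,0)$, we obtain
\begin{equation}\label{PRODUCT}
(lG_1,u,v)\in T\ \text{ and }\ l|_\Lambda=0\quad\Longrightarrow\quad u=v=0 .
\end{equation}

The space $T$ does not depend on $\Phi$. So \eqref{PRODUCT} holds for all $G_1$ in
a dense subset of $S_{d-1}$, and by (T1) we have $(lG_1,0,0)\in T$ for all these
$l$ and $G_1$. The products $lG_1$ span the space of polynomials of degree $d$
vanishing on $\Lambda$. So if $(H,u,v)\in T$ and $H|_\Lambda=0$, then
$(H,0,0)\in T$ and hence $(0,u,v)\in T$. Now apply \eqref{PRODUCT} with $l=0$.
\end{proof}

\begin{prop}\label{LINE}
The line $\Lambda$ is not contained in $X$, and $X.\Lambda=ap+bq$ for some
integers $a,b$ with $a+b=d$.
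\end{prop}

\begin{proof}
By (T1) and Proposition \ref{KEY}, there is a well defined linear map
\[
A:H^0(\CO_\Lambda(d))\to T_pP\oplus T_qP,\qquad
A(H|_\Lambda)=(u,v)\ \text{ for }(H,u,v)\in T .
\]
By (T2), $A((\xi F)|_\Lambda)=-(\xi_p,\xi_q)$. So $A$ is surjective, and its
kernel has dimension $(2n+3)-(2n+2)=1$.

Choose coordinates with $p=(1,0,\dots,0)$ and $q=(0,1,0,\dots,0)$, and put
$f(x_0,x_1)=F|_\Lambda$. The field $x_0\,\partial/\partial x_1$ is nonzero at $p$,
so $A(x_0\,\partial f/\partial x_1)\ne0$ and $f\ne0$. The fields
$x_0\,\partial/\partial x_0$ and $x_1\,\partial/\partial x_1$ on $P$ vanish at both
$p$ and $q$. So $\ker A$ contains $x_0\,\partial f/\partial x_0$ and
$x_1\,\partial f/\partial x_1$, and by Euler's formula it contains $f$. Therefore
$x_0\,\partial f/\partial x_0$ is a constant multiple of $f$, which means that $f$
is a monomial $c\,x_0^bx_1^a$.
\end{proof}

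\subsection{The contradiction}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Proposition \ref{LINE} holds at every point of $W$. The multiplicities $a$ and $b$
are upper semicontinuous on $W$ and have constant sum, so they are constant.
Hence for every $t\in M$, the line through $\alpha(t)$ and $\beta(t)$ cuts out the
cycle $a\alpha(t)+b\beta(t)$ on $Y$. All lines in $\PP^{2n+1}$ are rationally
equivalent, so these cycles are rationally equivalent on $Y$. Lemma
\ref{MUMFORD}, applied this time with the curve $\PP^1$, gives
\begin{equation}\label{SUM}
a\,\alpha^*\omega+b\,\beta^*\omega=0 .
\end{equation}
Together with \eqref{EQUAL}, this yields $(2n+2)\,\alpha^*\omega=0$, contradicting
Lemma \ref{ONTO}.
\end{proof}

\section{Complete intersections}

We now prove Theorem \ref{CI} by running through \S\ref{SECHYP} again. The only
new ingredient is the residue theorem, which gives \eqref{SUM}.

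\begin{proof}[Proof of Theorem \ref{CI}]
Write $\sum(d_i-1)=n+r+1$, so that $r\ge n$, and suppose that the theorem fails.
Take $V=\BC^{n+k+1}$, and replace $S_d$ and $S_{d-1}$ by $\bigoplus S_{d_i}$ and
$\bigoplus S_{d_i-1}$. Thus $F$, $H$, $G_j$ and $\Phi$ are now $k$-tuples.

The proof of Lemma \ref{FAMILY} works for the group $\GL(V)\times(\BC^*)^k$, whose
second factor rescales the equations. Shrinking $W$, we may assume that every
subset of the $F_i$ defines a smooth complete intersection. Besides (T1) and (T2),
we now have
\begin{equation}\label{SCALE}
\big((0,\dots,F_i,\dots,0),0,0\big)\in T\qquad\text{for }i=1,\dots,k .
\end{equation}

Adjoin $r$ variables $z_j$ and let $\Phi$ be a general extension of $F$. By
Bertini, every subset of the $\Phi_i$ defines a smooth complete intersection in
$\PP^{n+k+r}$. In particular $Y=\{\Phi=0\}$ is smooth of dimension $n+r$, and
$K_Y$ is trivial. Define $M$, $\alpha$ and $\beta$ as before, with
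$L\in S_1^{\oplus r}$. Then \eqref{EQUAL} holds. So does Lemma \ref{ONTO}: its
proof gives rank $n+r$, with $G_{n+1},\dots,G_r$ chosen arbitrarily.

In the proof of Proposition \ref{KEY}, the subspaces $K\subset K'$ now have
codimensions $n+r$ and $2r$. This is a contradiction if $r>n$. So $r=n$, and
Proposition \ref{KEY} holds with the same proof.

As in Proposition \ref{LINE}, we obtain a surjection
\[
A:\bigoplus_{i=1}^kH^0(\CO_\Lambda(d_i))\to T_pP\oplus T_qP .
\]
The two sides have dimensions $2n+2k+1$ and $2n+2k$, so $\ker A$ is again
one-dimensional. As before, $f=(f_1,\dots,f_k)=F|_\Lambda$ is nonzero and
$x_0\,\partial f/\partial x_0\in\ker A$. By \eqref{SCALE}, $\ker A$ also contains
each $(0,\dots,f_i,\dots,0)$. Hence exactly one $f_i$ is nonzero, and it is a
monomial $c\,x_0^bx_1^a$. The conditions $f_i\ne0$ define disjoint open sets
covering $W$, so the index $i$ is constant on $W$; say $i=1$. By semicontinuity,
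$a$ and $b$ are constant too.

Let $Y'=\{\Phi_2=\dots=\Phi_k=0\}$, a smooth variety of dimension $2n+1$. Since
$K_{Y'}+Y$ is trivial, $\omega$ is the residue of a $(2n+1)$-form $\eta$ on $Y'$
with a simple pole along $Y$ and no other poles. For every $t\in M$, the line
through $\alpha(t)$ and $\beta(t)$ lies in $Y'$ and meets $Y$ in
$a\alpha(t)+b\beta(t)$. On an analytic neighborhood $U$ of $o$, lift $\alpha$ and
$\beta$ to holomorphic maps $\tilde\alpha,\tilde\beta:U\to V\oplus\BC^n$, and
define
\[
\varphi:U\times\PP^1\to Y',\qquad
\varphi(t,s)=[\tilde\alpha(t)+s\tilde\beta(t)] .
\]
Then $\varphi^*Y=a(U\times\{0\})+b(U\times\{\infty\})$. Locally
$\eta=(d\rho/\rho)\wedge\eta_0$, where $\rho$ is an equation of $Y$ and $\eta_0$ is
a holomorphic form restricting to $\omega$. So the only poles of $\varphi^*\eta$
are logarithmic poles along $U\times\{0\}$ and $U\times\{\infty\}$, with residues
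$a\,\alpha^*\omega$ and $b\,\beta^*\omega$.

Contracting $\varphi^*\eta$ with $2n$ vectors of $T_oM$ gives a meromorphic
$1$-form on $\{o\}\times\PP^1$, and its residues add up to zero. This proves
\eqref{SUM} at $o$. With \eqref{EQUAL} we get $d_1\,\alpha^*\omega=0$ at $o$,
contradicting Lemma \ref{ONTO}.
\end{proof}

\end{document}
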